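\documentclass[final,3p,times]{elsarticle}

\usepackage{amsmath,amsthm,amssymb}
\usepackage{tikz}

\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{example}[thm]{Example}

\newcommand{\la}{\lambda}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\SC}{\mathcal{SC}_{(s,s+d,\dots,s+pd)}}

\journal{}

\begin{document}

\begin{frontmatter}

\title{Self-conjugate $(s,s+d,\dots,s+pd)$-core partitions and \\ symmetric infinite Motzkin paths}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
For relatively prime $s$ and $d$ and for $p\geq 2$, Cho and Huh gave a bijection between self-conjugate $(s,s+d,\dots,s+pd)$-core partitions and free rational Motzkin paths that avoid certain patterns in the interior, at the start, and at the end.

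We give a short, self-contained proof of their theorem. The partitions correspond to two-way infinite Motzkin paths that are invariant under two half-turns and obey a single rule, which does not depend on the parities of $s$ and $d$. The path of Cho and Huh records the piece between the two centers of symmetry, and all their restrictions are instances of this rule.
\end{abstract}

\end{frontmatter}


\section{Introduction}

A \emph{partition} $\la=(\la_1,\dots,\la_\ell)$ is a weakly decreasing sequence of positive integers. Its \emph{Young diagram} consists of the boxes $(u,v)$ with $1\leq u\leq\ell$ and $1\leq v\leq\la_u$. Writing $\la'_v$ for the number of boxes in column $v$, the \emph{hook length} of the box $(u,v)$ is $(\la_u-v)+(\la'_v-u)+1$. We call $\la$ a \emph{$t$-core} if $t$ is not among its hook lengths, and a \emph{$(t_1,\dots,t_r)$-core} if none of $t_1,\dots,t_r$ is. The study of such simultaneous cores began with a theorem of Anderson.

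\begin{thm}\cite[Theorem 1]{Anderson}
If $s$ and $t$ are relatively prime positive integers, then there are $\frac{1}{s+t}\binom{s+t}{s}$ partitions that are $(s,t)$-cores.
\end{thm}

For arithmetic progressions, Wang \cite{Wang} counted the $(s,s+d,s+2d)$-cores, Baek-Nam-Yu \cite{BNY} counted the $(s,s+d,s+2d,s+3d)$-cores, and Cho-Huh-Sohn \cite{CHS2} settled all lengths by means of lattice paths. In what follows, every path is made of the steps $U=(1,1)$, $D=(1,-1)$, and $F=(1,0)$, and has its vertices in $\Z^2$. The paths from $(0,0)$ to $(x,y)$ are the \emph{free rational Motzkin paths of type $(x,y)$}, and they form the set $\mathcal{F}(x,y)$.

A partition is \emph{self-conjugate} if $\la'=\la$. We write $\SC$ for the set of self-conjugate $(s,s+d,\dots,s+pd)$-cores. Ford-Mai-Sze found the self-conjugate analogue of Anderson's theorem.

\begin{thm}\cite[Theorem 1]{FMS}
If $s$ and $t$ are relatively prime positive integers, then there are $\binom{\lfloor s/2\rfloor+\lfloor t/2\rfloor}{\lfloor s/2\rfloor}$ self-conjugate $(s,t)$-cores.
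\end{thm}

The set $\SC$ was studied for $d=1$ in \cite{CHS,YYZ,CHS2}, and the case $p=2$ is the subject of \cite{YanYanZhou}. Cho-Huh \cite{CH} described it in general through a mapping $\phi_{(s+d,d)}$, which we recall in Definition~\ref{def:phi}. The purpose of this paper is to give a simpler proof of their theorem.

\begin{thm}\cite[Theorem 1.7]{CH}\label{thm:main}
Let $s$ and $d$ be relatively prime positive integers and let $p\geq2$. Then $\phi_{(s+d,d)}$ is a bijection from $\SC$ onto the set of paths $P\in\mathcal{F}(\lfloor s/2\rfloor+\lceil d/2\rceil,-\lceil d/2\rceil)$ such that
\begin{enumerate}
\item[i)] no consecutive subpath of $P$ is $UF^iU$ with $0\leq i\leq p-3$;
\item[ii)] $P$ does not start with $F^jU$ for $0\leq j\leq J$;
\item[iii)] $P$ does not end with $UF^k$ for $0\leq k\leq K$.
\end{enumerate}
Here a condition with an empty range is void, and
\begin{enumerate}
\item[(a)] $J=\lfloor (p-4)/2\rfloor$ and $K=\lfloor (p-3)/2\rfloor$ if $s$ is odd and $d$ is even;
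\item[(b)] $J=\lfloor (p-4)/2\rfloor$ and $K=p-2$ if $s$ and $d$ are odd;
\item[(c)] $J=\lfloor (p-3)/2\rfloor$ and $K=p-2$ if $s$ is even and $d$ is odd.
\end{enumerate}
\end{thm}

The proof in \cite{CH} uses an abacus with about $(s+d)/2$ columns, on which positive and negative labels follow opposite rules. It needs a case analysis on the signs of the labels and a separate proposition for each of (a), (b), and (c), and the way back from paths to partitions is indicated in three remarks. We instead extend the abacus to all integer columns and encode $\la$ by a set that treats both signs alike. Each core condition becomes one inequality, and self-conjugacy becomes a symmetry of an infinite path. Conditions ii) and iii) then express condition i) at the two centers of symmetry. Every step is an equivalence, so the converse needs no separate argument.

The tools in Section~\ref{sec:2} are known, although we prove what we use. Lemma~\ref{lem:core} is the classical abacus criterion (see \cite{JK} and \cite[Proposition 3]{FMS}). Proposition~\ref{prop:f} is a reindexed form of the coordinates of Garvan-Kim-Stanton \cite{GKS} and the inequalities of Johnson \cite[Lemma 3.1]{Johnson}. These coordinates were applied to self-conjugate cores and to arithmetic progressions in \cite{Johnson,Wang,BNY}, and the pattern $UF^iU$, also in cyclic form, comes from \cite{CHS2}. Our contribution is to derive Theorem~\ref{thm:main} from them by the symmetry argument of Section~\ref{sec:3}.

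The paper is arranged as follows. Section~\ref{sec:2} identifies $\SC$ with a set of infinite paths, and Section~\ref{sec:3.1} proves Theorem~\ref{thm:main}. In Section~\ref{sec:3.2}, we note that the refinement by corners in \cite{CH} can be read from the same paths.


\section{The extended $(s+d,d;a)$-abacus diagram}\label{sec:2}

For a self-conjugate partition $\la$, let $MD(\la)$ be the set of hook lengths on the main diagonal. Cutting the diagram into its diagonal hooks shows that $MD$ is a bijection from self-conjugate partitions onto finite sets of positive odd integers. Call a set of odd integers \emph{balanced} if it is bounded above and contains exactly one of $x$ and $-x$ for each odd $x$. Such a set is determined by its positive part, so
\[
M(\la)=MD(\la)\cup\{-h : h>0 \text{ is odd and } h\notin MD(\la)\}
\]
defines a bijection from self-conjugate partitions onto balanced sets.

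\begin{lem}\label{lem:core}
A self-conjugate partition $\la$ is a $t$-core if and only if $M(\la)-2t\subseteq M(\la)$.
\end{lem}

\begin{proof}
Put $x_u=2(\la_u-u)+1$ for $u\geq1$, where $\la_u=0$ beyond the last part. Since $\la'=\la$, the number
\[
(x_u+x_v)/2=(\la_u-v)+(\la_v-u)+1
\]
is the hook length of $(u,v)$ if this is a box of $\la$, and is negative otherwise. In particular, the positive $x_u$ form $MD(\la)$, and $x_u+x_v$ is never $0$. For $N\geq\la_1$, the odd numbers $x_1>\dots>x_N$ lie between $-2N$ and $2N$, so they include exactly one member of each pair $\pm1,\pm3,\dots,\pm(2N-1)$. Hence $M(\la)=\{x_1,x_2,\dots\}$. Therefore $t$ is a hook length if and only if some $x\in M(\la)$ has $2t-x\in M(\la)$, that is, $x-2t\notin M(\la)$.
\end{proof}

From now on, we fix $s$, $d$, and $p$ as in Theorem~\ref{thm:main}, and we set
\[
n=s+d,\qquad e=s-2\lfloor s/2\rfloor,\qquad c=\lceil d/2\rceil,\qquad m=\lfloor s/2\rfloor+c.
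\]

\begin{defn}\label{def:phi}
Let $a=ed-n$, which is the odd number $-s$ if $s$ is odd and the odd number $-s-d$ if $s$ is even. The \emph{extended $(s+d,d;a)$-abacus diagram} has a position in row $i$ and column $j$ for all $i,j\in\Z$, with the label
\[
L(i,j)=a+2ni+2dj=(2i-1)n+(2j+e)d.
\]
The \emph{abacus function} of a self-conjugate partition $\la$ is
\[
f(j)=\max\{i : L(i,j)\in M(\la)\}\qquad (j\in\Z).
\]
The path $\phi_{(s+d,d)}(\la)$ joins the points $(j,f(j))$ for $0\leq j\leq m$, except that its last point is taken to be $(m,-c)$ when $d$ is odd.
\end{defn}

This is the mapping of \cite{CH}. There, a position carries a bead if the absolute value of its label is in $MD(\la)$, and $f(j)$ is the row of the highest positively labeled bead in column $j$ or, failing that, of the highest negatively labeled position without a bead. These two kinds of positions are exactly those with labels in $M(\la)$.

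\begin{prop}\label{prop:f}
The mapping $\la\mapsto f$ is a bijection from the self-conjugate $n$-cores onto the functions $f:\Z\to\Z$ that satisfy
\begin{equation}\label{eq:sym}
f(j+n)=f(j)-d\qquad\text{and}\qquad f(-e-j)=-f(j)\qquad\text{for all } j.
\end{equation}
For $k\geq0$, a self-conjugate $n$-core $\la$ is an $(s+kd)$-core if and only if
\begin{equation}\label{eq:rise}
f(j+k-1)\leq f(j)+1\qquad\text{for all } j.
\end{equation}
\end{prop}

\begin{proof}
Since $n$ and $d$ are relatively prime, the columns run through the odd residue classes modulo $2n$, and two positions have the same label exactly when they differ by a multiple of $(-d,n)$. Hence the rule
\[
L(i,j)\in M\iff i\leq f(j)
\]
is a bijection between the functions with $f(j+n)=f(j)-d$ and the sets $M$ of odd integers that are bounded above, contain all sufficiently negative odd integers, and satisfy $M-2n\subseteq M$. From $-L(i,j)=L(1-i,-e-j)$ we get
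\[
-L(i,j)\notin M\iff i\leq -f(-e-j),
\]
so $M$ is balanced if and only if $f(-e-j)=-f(j)$ for all $j$. The first claim now follows from Lemma~\ref{lem:core}.

Finally, $L(i,j)-2(s+kd)=L(i-1,j-k+1)$. Thus $M-2(s+kd)\subseteq M$ if and only if $f(j)-1\leq f(j-k+1)$ for all $j$, which is \eqref{eq:rise}.
\end{proof}

A \emph{half-turn} is a rotation of the plane by $180^\circ$. We call a two-way infinite path \emph{symmetric} if it is invariant under the half-turns about both of the points
\[
A=\left(-\frac e2,\,0\right)\qquad\text{and}\qquad B=\left(\frac{n-e}{2},\,-\frac d2\right).
\]
We call a consecutive subpath $UF^iU$ \emph{short} if $0\leq i\leq p-3$.

\begin{cor}\label{cor:W}
Joining the points $(j,f(j))$ for all $j\in\Z$ gives a bijection from $\SC$ onto the set of symmetric paths with no short $UF^iU$.
\end{cor}

\begin{proof}
The second equation in \eqref{eq:sym} is invariance under the half-turn about $A$, and the first is invariance under translation by $(n,-d)=2(B-A)$. This translation is the composite of the two half-turns, so \eqref{eq:sym} is equivalent to invariance under both of them.

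For $k=0$ and $k=2$, condition \eqref{eq:rise} says that every step is $U$, $D$, or $F$. For $3\leq k\leq p$, it says that no subpath with at most $p-1$ steps rises by $2$ or more. A subpath that rises by $2$ or more contains some $UF^iU$, and $UF^iU$ itself rises by $2$ in $i+2$ steps. So these inequalities hold exactly when there is no short $UF^iU$.
\end{proof}


\section{Symmetric paths and free rational Motzkin paths}\label{sec:3}

For a symmetric path $W$, let $R=R(W)$ be the part of $W$ over the interval $0\leq x\leq m$. In this section, we express the conditions on $W$ in terms of $R$.

\subsection{Proof of Theorem~\ref{thm:main}}\label{sec:3.1}

The two half-turns preserve $\Z^2$ and the type of each step, and they reverse the order of the steps. We refer to their composites as \emph{symmetries}, and to the images $A+r(B-A)$, $r\in\Z$, of $A$ and $B$ under the symmetries as \emph{centers}. Note that
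\[
B=(m,-c)\quad\text{if $d$ is even,}\qquad\qquad B=\left(m-\tfrac12,\,-c+\tfrac12\right)\quad\text{if $d$ is odd.}
\]
In the latter case, $B$ lies on just two possible steps, and is the midpoint of both: the step $D$ from $(m-1,1-c)$ to $(m,-c)$, and the step $U$ from $(m-1,-c)$ to $(m,1-c)$.

\begin{lem}\label{lem:fold}
The mapping $W\mapsto R$ is a bijection from the symmetric paths onto the paths with $m$ steps that start at the origin and contain $B$.
\end{lem}

\begin{proof}
A symmetric path meets each vertical line once, so it passes through every center. The centers cut it into pieces that are the images of the piece from $A$ to $B$. Conversely, any piece of a path from $A$ to $B$ extends by repeated half-turns to a unique symmetric path; a half step at a center is completed by its own image.

If $e=0$, then $A$ is the origin. If $e=1$, then the only step through $A=(-\frac12,0)$ is the flat step ending at the origin. So the piece from $A$ to $B$ amounts to an arbitrary piece from the origin to $B$, and completing its last step when $d$ is odd gives $R$.
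\end{proof}

\begin{lem}\label{lem:short}
A symmetric path $W$ has a short $UF^iU$ if and only if at least one of the following holds.
\begin{enumerate}
\item[(1)] $R$ has a short $UF^iU$.
\item[(2)] $R$ starts with $F^jU$, where $2j+e\leq p-3$.
\item[(3)] $d$ is even and $R$ ends with $UF^k$, where $2k\leq p-3$.
\end{enumerate}
\end{lem}

\begin{proof}
If $R$ starts with $F^jU$, then $W$ reads $UF^j\,F^e\,F^jU$ around $A$. If $d$ is even and $R$ ends with $UF^k$, then $W$ reads $UF^k\,F^kU$ around $B$. So each of the three conditions gives a short $UF^iU$ in $W$.

Conversely, take a short $UF^iU$ in $W$. If no center lies strictly between the midpoints of its two up steps, then a symmetry moves both midpoints into the piece from $A$ to $B$, and (1) holds. Otherwise, after applying a symmetry, we may assume that $A$ or $B$ lies strictly between them. The two up steps are then the non-flat steps nearest to this center on either side, so the half-turn about it exchanges them. One of them belongs to $R$, because $R$ descends to $B$ and so is not entirely flat. If the center is $A$, we obtain (2) with $i=2j+e$. If it is $B$, then $B$ is not the midpoint of a non-flat step, so $d$ is even and we obtain (3) with $i=2k$.
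\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
By Corollary~\ref{cor:W} and Lemmas~\ref{lem:fold} and~\ref{lem:short}, the mapping $\la\mapsto R$ is a bijection from $\SC$ onto the paths with $m$ steps that start at the origin, contain $B$, and satisfy none of (1), (2), and (3). Let $P=\phi_{(s+d,d)}(\la)$, and observe that $2j+e\leq p-3$ is equivalent to $j\leq J$ in all cases.

If $d$ is even, then $B=(m,-c)$ and $P=R$. Conditions (1), (2), and (3) are the negations of i), ii), and iii).

If $d$ is odd, then $P$ is obtained from $R$ by keeping a final $D$ and replacing a final $U$ with $F$. This replacement is a bijection from the paths in Lemma~\ref{lem:fold} onto the paths in $\mathcal{F}(m,-c)$ that do not end with $U$, which is iii) for $k=0$. It does not affect (2), since the last step of $R$ is not its first non-flat step when that step is $U$: the path has to descend to $B$. A short $UF^iU$ in $R$ either avoids the last step, and is a short $UF^iU$ in $P$, or includes the last step, and becomes an ending $UF^{i+1}$ of $P$. Both implications reverse. Hence (1) fails exactly when $P$ satisfies i) and satisfies iii) for $1\leq k\leq p-2$, and (2) fails exactly when $P$ satisfies ii).
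\end{proof}

\begin{example}
Let $s=7$ and $d=3$, so that $L(i,j)=20i+6j-7$, $A=(-\frac12,0)$, and $B=(\frac92,-\frac32)$. The partition $\la=(10,4,4,3,1,1,1,1,1,1)$ has $MD(\la)=\{19,5,3\}$, and the values $f(0),\dots,f(5)$ are $0,1,0,-1,-2,-1$. Thus $R=UDDDU$ and $P=UDDDF$; see Figure~\ref{fig:W}. The only subpaths $UF^iU$ of $W$ are the $UFU$ around $A$ and its translates. Accordingly, $\la$ is a $(7,10,13,16)$-core but not a $19$-core.
\end{example}

\begin{figure}[ht!]
\centering
\begin{tikzpicture}[scale=.55]
\draw[dotted, gray!70] (-6,-4) grid (11,2);
\draw[->, black!60] (-6.5,0)--(12,0) node[below] {$x$};
\draw[->, black!60] (0,-4.5)--(0,3) node[left] {$y$};
\draw[thick, gray] (-6,1)--(-5,2)--(-2,-1)--(-1,0)--(0,0);
\draw[thick, gray] (5,-1)--(8,-4)--(9,-3)--(10,-3)--(11,-2);
\draw[ultra thick] (0,0)--(1,1)--(4,-2)--(5,-1);
\draw[thick, dashed] (4,-2)--(5,-2);
\foreach \q in {(-5.5,1.5),(-0.5,0),(4.5,-1.5),(9.5,-3)}
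  \filldraw[fill=white] \q circle (4pt);
\node[above] at (-0.6,0.1) {$A$};
\node[above] at (4.25,-1.4) {$B$};
\end{tikzpicture}
\caption{The path $W$ with its centers (circles), the part $R$ (bold), and the last step of $P$ (dashed)}\label{fig:W}
\end{figure}


\subsection{Corners of self-conjugate $(s,s+1,\dots,s+p)$-core partitions}\label{sec:3.2}

A \emph{corner} of a partition is a box of hook length $1$. The next result is proved in \cite{CH} by induction on the size of $MD(\la)$. With the path $W$, it becomes a count of up steps.

\begin{cor}\cite[Section 3.3]{CH}
Let $d=1$, and let $\la\in\mathcal{SC}_{(s,s+1,\dots,s+p)}$ have $r$ corners. If $r$ is even, then $P=\phi_{(s+1,1)}(\la)$ ends with $D$ and has $\lfloor s/2\rfloor-r$ flat steps. If $r$ is odd, then $P$ ends with $F$ and has $\lfloor s/2\rfloor-r+1$ flat steps.
\end{cor}

\begin{proof}
By the proof of Lemma~\ref{lem:core}, $r$ is the number of $x\in M(\la)$ with $x-2\notin M(\la)$. Since $L(i,j)-2=L(i,j-1)$, column $j$ contains one such $x$ if $f(j)=f(j-1)+1$ and none otherwise. So $r$ is the number of up steps among any $n$ consecutive steps of $W$. One such period consists of $F^e$, then $R$, then the first $m-1$ steps of $R$ in reverse order. If $P$ has $u$ up steps, it follows that $r=2u$ when $P$ ends with $D$, and $r=2u+1$ when $P$ ends with $F$. In both cases $P$ has $u+1$ down steps, and hence $\lfloor s/2\rfloor-2u$ flat steps.
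\end{proof}


\end{document}
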